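\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,graphicx,times}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclareMathOperator{\disc}{disc}
\newcommand{\dega}{d^{+}}
\newcommand{\degs}{d^{\circ}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Send}{\textnormal{\textsc{Send}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\yes}{$\checkmark$}
\newcommand{\no}{$\times$}
\newcommand{\some}{$(\checkmark)$}

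\begin{document}

\title{Deterministic Load Balancing in the Time of Continuous Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Indivisible tokens are placed on the $n$ nodes of a $d$-regular network and have to be spread evenly by exchanges between neighbors. A long-standing question is how small the discrepancy between the highest and the lowest load can be made in the time that diffusion needs for divisible load. Berenbrink, Klasing, Kosowski, Mallmann-Trenn and Uzna\'nski showed that deterministic stateless algorithms cannot guarantee less than $\Omega(d)$. They attained $O(d)$ with a delay of $O(\log^2 n/\mu)$ steps beyond the spectral bound $O(\log(Kn)/\mu)$, where $K$ is the initial discrepancy and $\mu$ is the spectral gap.

We show that the optimal discrepancy is attained within a constant factor of the continuous time itself. Let every node with load $x$ send $\floor{x/3d}$ tokens to each neighbor. On every connected $d$-regular graph and from every initial load, the discrepancy falls below $5d$, and stays there, at most $150$ mixing times after continuous diffusion has reached discrepancy $3d$. In particular, every regular graph of bounded degree is balanced to constant discrepancy without randomness, memory, negative load, or any message other than the tokens. The proof is a maximum principle for the cumulative flow. It extends to irregular and directed Eulerian networks and to quantized consensus.

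We also determine how many self-loops this rule needs. A holding probability of $1/2$ is the sharp threshold for our time bound. With $\degs\le d$ self-loops per node, the worst-case eventual discrepancy on undirected graphs is $\Theta(d^2/\degs)$.
\end{abstract}

\section{Introduction}

Diffusion is the simplest way to balance load in a network. In each synchronous step, every processor hands a fixed fraction of its load to each of its neighbors. The result is judged by its \emph{discrepancy}, the gap between the largest and the smallest load.

When load is divisible, this \emph{continuous} process is a Markov chain. It removes an initial discrepancy $K$ within $T=O(\log(Kn)/\mu)$ steps, where $\mu$ is the spectral gap, and on many graphs it is faster than this bound. When load consists of tokens, every transfer has to be rounded. The \emph{discrete} process is then nonlinear, and it makes new rounding errors at every node in every step.

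Rabani, Sinclair and Wanka~\cite{RSW98} proved that any rounding to a neighboring integer leaves a discrepancy of $O(d\log n/\mu)$ after $O(T)$ steps on a $d$-regular graph. Much of the later work asks how small a discrepancy can be reached in a time comparable to that of the continuous process; see~\cite{BEF25} for a recent statement of this question. Berenbrink, Klasing, Kosowski, Mallmann-Trenn and Uzna\'nski~\cite{BKKMU} studied it for deterministic diffusion. They proved a lower bound of $\Omega(d)$ for \emph{stateless} algorithms, in which a node acts on its own current load alone. For simple algorithms of this kind they obtained discrepancy $O(d\min\{\sqrt{\log n/\mu},\sqrt n\})$ in time $O(T)$, and discrepancy $O(d)$ in time $O(T+\log^2n/\mu)$.\footnote{The summary in~\cite{Shiraga} quotes this time with $\log n$ in place of $\log^2n$. The bound given here is the one proved in~\cite{BKKMU}. We use the theorem numbers of its arXiv version.} Thus each parameter was matched at the expense of the other. The algorithm of~\cite{ABS12} matches both, but it simulates the continuous process on the side and may send tokens that a node does not have.

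\subsection{Our Contribution}

We prove that the most elementary stateless rule matches both parameters. Give every node $\degs$ self-loops and put $\dega=d+\degs$. In the algorithm $\Send(\floor{x/\dega})$ of~\cite{BKKMU}, or \Send\ for short, a node with load $x$ sends $\floor{x/\dega}$ tokens to each neighbor and keeps the rest. Let $\tau$ be the time at which continuous diffusion, started from the same load, reaches discrepancy $\dega$. Let $\tmix$ be its mixing time. Table~\ref{tab} compares our bounds with earlier ones.

\begin{table}[t]
\centering
\resizebox{\textwidth}{!}{
\begin{tabular}{llllcccc}
\toprule
Algorithm & Discrepancy & Time & Ref. & D & SL & NL & NC\\
\midrule
Arbitrary rounding & $O(d\log n/\mu)$ & $O(T)$ & \cite{RSW98} & \some&\some&\some&\some\\
Randomized rounding on edges & $O(\sqrt{d\log n})$ & $O(T)$ & \cite{SS12} & \no&\yes&\no&\yes\\
Randomized routing of tokens & $O(\sqrt{d\log n})$ & $O(T)$ & \cite{Shiraga} & \no&\yes&\yes&\yes\\
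Simulating the continuous flow & $O(d)$ & $O(T)$ & \cite{ABS12} & \yes&\no&\no&\no\\
\Send, $\dega=3d$ & $O(d\min\{\sqrt{\log n/\mu},\sqrt n\})$ & $O(T)$ & \cite{BKKMU} & \yes&\yes&\yes&\yes\\
\Send, $\dega=3d$ & $O(d)$ & $O(T+\log^2n/\mu)$ & \cite{BKKMU} & \yes&\yes&\yes&\yes\\
\midrule
\Send, $\dega=3d$ & $<5d$ & $\tau+150\,\tmix=O(T)$ & Thm~\ref{thm:send} & \yes&\yes&\yes&\yes\\
\Send, $\dega=2d$ & $<4d$ & $\tau+O(d\,\tmix)$ & Thm~\ref{thm:send} & \yes&\yes&\yes&\yes\\
Good $s$-balancers, $s\ge3d$, $\dega=O(d)$ & $O(d)$ & $\tau+O(\tmix)$ & Thm~\ref{thm:good} & \some&\some&\yes&\some\\
\Send, $1\le\degs\le d$ & $\Theta(d^2/\degs)$ & $\tau+O(d\,\tmix\log n)$ & Thm~\ref{thm:few} & \yes&\yes&\yes&\yes\\
\bottomrule
\end{tabular}}
\caption{Diffusion algorithms on $d$-regular graphs. D: deterministic. SL: stateless. NL: loads stay nonnegative. NC: only tokens are communicated. A mark in parentheses depends on the member of the class.}\label{tab}
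\end{table}

\paragraph{Optimal discrepancy in the continuous time.}
For $\dega=3d$, the discrepancy of \Send\ is below $5d$ at all times $t\ge\tau+150\,\tmix$ (Theorem~\ref{thm:send}). This time is always $O(T)$. Moreover, for every $K\ge6d$ it is within a constant factor of the \emph{actual} worst-case time of continuous diffusion (Corollary~\ref{cor:time}). Together with the lower bound of~\cite{BKKMU}, this answers the question above for deterministic stateless diffusion: the answer is $\Theta(d)$.

On bounded-degree expanders, for example, constant discrepancy is reached in $O(\log(Kn))$ steps. The earlier bound for stateless diffusion in this time, deterministic or randomized, was $O(\sqrt{\log n})$. On the hypercube, the additive delay drops from $O(\log^3n)$ to $O(\log n\log\log n)$.

The theorem is an instance of a result about rounded Markov chains which needs neither regularity nor reversibility (Theorem~\ref{thm:general}). That result also covers the good $s$-balancers of~\cite{BKKMU} with $s>2d$, networks with unequal degrees and capacities, and the standard quantized consensus iteration.

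\paragraph{The number of self-loops.}
The paper~\cite{BKKMU} closes by asking how many self-loops its bounds require, and whether its conditions on good balancers are needed. For \Send\ and discrepancy $O(d)$ there are two different answers, depending on the time allowed. The bound $\tau+O(\tmix)$ holds for every fixed holding probability $\degs/\dega>1/2$, and it fails for every fixed rational holding probability in $(0,1/2)$ (Theorem~\ref{thm:funnel}). If time $O(T+d\log^2n/\mu)$ is allowed, as in~\cite{BKKMU}, then $\Omega(d)$ self-loops are necessary and any constant fraction of $d$ is sufficient (Theorem~\ref{thm:few} and Observation~\ref{obs:bip}). Here the algorithm need not be a good balancer.

\paragraph{Technical contributions.}
The potentials in~\cite{BKKMU} count the tokens above a threshold. Such a count can be of order $n$, so emptying it by repeated halving costs a factor $\log n$. We use a potential which is a maximum. It starts at $O(\tmix)$ and drops by a constant in every step.

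Let $U_t(v)$ be the number of tokens that $v$ has sent over each of its edges before step $t$. Fix an integer $h$ slightly above the average sending rate. Then $U_t(v)-ht$ drifts downwards, and we want to show that it soon stops rising altogether. Consider its largest rise, over all nodes and all time intervals. Up to a rounding error smaller than $1$, this rise is an average of the rises at $v$ and at its neighbors over the interval shifted back by one step. A suitably chosen maximal interval begins just after a fall and ends just after an increase. By integrality, the shift therefore costs at least $2$ at the node $v$ itself. If the holding probability exceeds $1/2$, this loss outweighs the rounding error. A third time variable, carrying a small weight, turns this observation into a decreasing potential (Lemma~\ref{lem:max}).

\subsection{Related Work}

\paragraph{Diffusive load balancing.}
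Randomized diffusion was analyzed in~\cite{BCFFS11,SS12,Shiraga}, leading to discrepancy $O(\sqrt{d\log n})$ in time $O(T)$. This is smaller than $d$ only when $d$ exceeds the order of $\log n$. Deterministic schemes with memory achieve constant discrepancy on tori of fixed dimension and $O(\log^{3/2}n)$ on the hypercube~\cite{FGS10,AB13}. The closest earlier work is~\cite{BKKMU}. From it we take the algorithms and the idea of comparing cumulative flows over long intervals. Our Lemma~\ref{lem:avg} is a form of that comparison.

\paragraph{Dimension exchange model.}
If nodes average along matchings and round at random, constant discrepancy is reached within the spectral bound for that model. Sauerwald and Sun~\cite{SS12} proved this for regular graphs under random matchings. Berenbrink et al.~\cite{BEF25} obtained discrepancy $3$ on all graphs. Our result is a deterministic counterpart for diffusion, with the actual continuous time in place of the spectral bound.

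\paragraph{Quantized consensus.}
After scaling, \Send\ is the iteration $y\mapsto y+(P-I)\floor y$ studied by Frasca, Carli, Fagnani and Zampieri~\cite{FCFZ09}. El Chamie, Liu and Ba\c{s}ar~\cite{ELB16} used an $\ell_1$ potential to prove that it enters a bounded neighborhood of the average in finite time, if $P$ is symmetric and rational with diagonal above $1/2$. They also gave the bipartite oscillation that we recall in Observation~\ref{obs:bip}. We know of no earlier bound of the order of the continuous time for this iteration.

\paragraph{Parallel chip-firing.}
Two of our tools have ancestors in the parallel chip-firing game. Monotonicity of cumulative firing counts, and the resulting common firing rate, are standard there; see~\cite{BG92,Levine11}. Section~\ref{sec:few} adapts the sector decomposition of Jiang, Scully and Zhang~\cite{JSZ15}, who used it to exclude certain periodic binary firing patterns. Finally, maximizing over several copies of the time variable is in the spirit of the doubling of variables for nonlinear partial differential equations~\cite{Kruzhkov}.

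\subsection{Model and Notation}

Unless stated otherwise, $G=(V,E)$ is a connected simple undirected $d$-regular graph on $n\ge2$ nodes, and $\degs\ge1$. The matrix $P$ has entries $P(v,w)=1/\dega$ for adjacent nodes, $P(v,v)=\alpha:=\degs/\dega$, and $0$ elsewhere. Its spectral gap is $\mu=1-\lambda_2$. Floors and inequalities of vectors are taken entrywise, and a scalar also stands for a constant vector. We write $\disc(y)=\max y-\min y$.

Steps are numbered from $0$, and $x_t\in\Z_{\ge0}^V$ is the load before step $t$. The continuous process is $\xi_t=P^tx_0$, and \Send\ is
\begin{equation}\label{eq:send}
x_{t+1}=x_t+\dega(P-I)\floor{x_t/\dega}.
\end{equation}
Rounding to the nearest integer instead gives the same process after adding a constant to all loads, so we do not distinguish the two variants. Put
\[
\tau=\tau(x_0)=\min\{t:\disc(\xi_t)\le\dega\},\qquad \tau^*(K)=\max\{\tau(x_0):\disc(x_0)\le K\}.
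\]

For any stochastic matrix $P$ on $V$, let
\[
\kappa(t)=\max_{v,w}\|P^t(v,\cdot)-P^t(w,\cdot)\|_{\mathrm{TV}}=\max_{S\subseteq V}\disc(P^t\mathbf 1_S),
\qquad \tmix=\min\{t:\kappa(t)\le1/2\}.
\]
This is the usual mixing time up to a constant factor. We use the following standard facts~\cite[Chapters 4 and 12]{LPW}. The maximum of $P^ty$ does not increase with $t$, and its minimum does not decrease. We have $\disc(P^ty)\le\kappa(t)\disc(y)$ and $\kappa(t+t')\le\kappa(t)\kappa(t')$, so that
\begin{equation}\label{eq:sum}
\sum_{t\ge0}\kappa(t)\le2\,\tmix .
\end{equation}
On our graphs $\tmix$ is polynomial in $n$ when $\degs\le d$. When $\degs=\Omega(d)$, we have $\tmix=O(\log n/\mu)$ and $\tau^*(K)=O(T)$.

\section{Results for Retaining Balancers}\label{sec:ret}

We describe a balancer through its cumulative flow. Two properties of this flow are all that the analysis uses.

\begin{definition}\label{def}
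Let $P$ be any stochastic matrix on $V$ with $\tmix<\infty$, let $f\in\R^V$, and let $B>0$. A sequence $U_0=0,U_1,U_2,\dots$ in $\Z^V$ is a \emph{$B$-rounded diffusion with source $f$} if
\begin{equation}\label{eq:rec}
U_{t+1}=PU_t+f-\rho_t\qquad\text{with}\qquad 0\le\rho_t\le B .
\end{equation}
Its \emph{rates} are $q_t=U_{t+1}-U_t$. For $\gamma>0$, it is \emph{$\gamma$-retaining} if for all $v,t,t'$,
\begin{equation}\label{eq:ret}
q_t(v)\ge q_{t'}(v)+2\quad\Longrightarrow\quad P(v,v)\bigl(q_t(v)-q_{t'}(v)\bigr)+\rho_t(v)-\rho_{t'}(v)\ge\gamma .
\end{equation}
\end{definition}

Informally, \eqref{eq:ret} says that a node which sends at least two more tokens per edge than at some other time also keeps more than it did then. The definition is symmetric under \emph{reflection}: $-U$ is a $B$-rounded diffusion with source $B-f$ and errors $B-\rho_t$, and it is $\gamma$-retaining if $U$ is.

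\begin{observation}\label{obs:send}
For \Send, put $U_t=\sum_{i<t}\floor{x_i/\dega}$ and $f=x_0/\dega$. Then $U_{t+1}=\floor{PU_t+f}$, and \eqref{eq:rec} holds with $0\le\rho_t\le1-1/\dega$. If $\dega\ge2d$, then $U$ is $\gamma$-retaining with $\gamma=(\dega-2d+1)/\dega$.
\end{observation}

Indeed, summing \eqref{eq:send} gives $x_t/\dega=f+PU_t-U_t$. So $\rho_t$ is the fractional part of $x_t/\dega$, and the expression in \eqref{eq:ret} is at least $2\alpha-1+1/\dega=\gamma$.

Given $B$ and $\gamma$, we write
\[
\lambda(L)=\Bigl(4+\frac{4B+2}{\gamma}\Bigr)L .
\]

\begin{theorem}\label{thm:general}
Let $U$ be a $\gamma$-retaining $B$-rounded diffusion with source $f$. For all $t_0\ge0$ and all $t\ge t_0+\lambda(4B\tmix)$,
\[
\min P^{t_0}f-B-\tfrac32\;<\;q_t\;<\;\max P^{t_0}f+\tfrac32 .
\]
\end{theorem}

For \Send\ the constants can be sharpened. The following is our main result.

\begin{theorem}\label{thm:send}
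Let $\dega\ge2d$, $\gamma=(\dega-2d+1)/\dega$ and $\Lambda=36(1+1/\gamma)\,\tmix+2$. On every connected $d$-regular graph and from every initial load, \Send\ satisfies:
\begin{enumerate}
\item[(i)] $\disc(x_t)<\dega+2d$ for all $t\ge\tau+\Lambda$;
\item[(ii)] $\min\xi_{t_0}-\frac52\dega<x_t<\max\xi_{t_0}+\frac52\dega$ for all $t_0\ge0$ and $t\ge t_0+\Lambda$.
\end{enumerate}
If $\dega\ge3d$, then $\Lambda\le146\,\tmix$.
\end{theorem}

Part (ii) says that throughout the execution the discrete process trails the continuous one by at most $\Lambda$ steps and $O(\dega)$ tokens. Part (i) is tight up to the additive term $2d$, because any configuration with all loads in $\{0,\dots,\dega-1\}$ is fixed.

\begin{corollary}\label{cor:time}
Let $\dega=3d$ and $K\ge6d$. From every initial load of discrepancy at most $K$, \Send\ has discrepancy below $5d$ at all times $t\ge147\,\tau^*(K)$.
\end{corollary}

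\begin{proof}
The loads $2\dega\mathbf 1_S$, for $S\subseteq V$, have discrepancy at most $K$. Hence $\kappa(\tau^*(K))\le1/2$, that is, $\tmix\le\tau^*(K)$. Now apply Theorem~\ref{thm:send}(i).
\end{proof}

We state two further consequences of Theorem~\ref{thm:general}, which are proved in Appendix~\ref{app:ret}. Following~\cite{BKKMU}, a \emph{good $s$-balancer}, where $1\le s\le\degs$, distributes the load $x$ of a node over its $\dega$ edges and self-loops subject to three rules. Each of them gets $\floor{x/\dega}$ or $\ceil{x/\dega}$ tokens. At least $\min\{s,\,x\bmod\dega\}$ self-loops get the larger amount. At every time, the totals sent so far over any two of the node's $d$ proper edges differ by at most $1$.

\begin{theorem}\label{thm:good}
Every good $s$-balancer with $s>2d$ has discrepancy below $8\dega$ from time $\tau+O\bigl(\frac{\dega}{s-2d}\,\tmix\bigr)$ on.
\end{theorem}

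\begin{corollary}\label{cor:other}
Let $P$ be an irreducible stochastic matrix whose diagonal entries are at least $(1+\gamma)/2$, where $\gamma>0$. Let $y_0\in\R^V$ and $y_{t+1}=y_t+(P-I)\floor{y_t}$. For all $t_0\ge0$ and $t\ge t_0+40\,\tmix/\gamma$,
\[
\min P^{t_0}y_0-\tfrac52<y_t<\max P^{t_0}y_0+\tfrac52 .
\]
This applies with $\gamma=1/3$ to any connected undirected graph or Eulerian digraph in which a node $v$ of out-degree $d_v$ has a capacity $D_v\ge3d_v$ and sends $\floor{x/D_v}$ tokens over each outgoing edge. Here $y_t(v)=x_t(v)/D_v$, and $P^ty_0$ is the corresponding continuous process.
\end{corollary}

We now prove Theorems~\ref{thm:general} and~\ref{thm:send}. The first lemma is linear. It shows that rounding has a bounded effect on the flow over an interval, however long the interval is.

\begin{lemma}\label{lem:avg}
Let $U$ be a $B$-rounded diffusion with source $f$, and let $t\ge t'$. Then $U_t-U_{t'}=\sum_{i=t'}^{t-1}P^if-Z$ for a vector $Z$ with $\disc(Z)\le4B\tmix$ and $Z\ge-4B\tmix$.
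\end{lemma}

\begin{proof}
Iterating \eqref{eq:rec} gives $U_t=\sum_{i<t}P^if-Z_t$, where $Z_t=\sum_{i<t}P^i\rho_{t-1-i}$. By \eqref{eq:sum}, $\disc(Z_t)\le2B\tmix$. So $Z=Z_t-Z_{t'}$ has $\disc(Z)\le4B\tmix$. If $\pi$ is a stationary distribution of $P$, then $\pi Z=\sum_{i=t'}^{t-1}\pi\rho_i\ge0$. Hence some entry of $Z$ is nonnegative, and the second bound follows from the first.
\end{proof}

The next lemma is the heart of the paper. It converts a bound on long-term averages into a bound on every single step.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $U$ be a $\gamma$-retaining $B$-rounded diffusion. Let $h\in\Z$, $L>0$ and $t_0\ge0$ be such that
\begin{equation}\label{eq:drift}
U_t-U_{t'}\le\bigl(h-\tfrac12\bigr)(t-t')+L\qquad\text{for all }t\ge t'\ge t_0 .
\end{equation}
Then $q_t\le h$ for all $t\ge t_0+\lambda(L)$.
\end{lemma}

\begin{proof}
Put $Y_t=U_t-ht\in\Z^V$ and $\eps=\gamma/(2\gamma+2B)$. For $t\ge t_0$, call a triple of integers $(a,b,c)$ \emph{$t$-admissible} if
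\[
t_0\le a\le\min\{b,c\}\qquad\text{and}\qquad c\ge t .
\]
Define the vectors $\Gamma_{a,b,c}$ and the potential $\Psi_t$ by
\[
\Gamma_{a,b,c}=(1-\eps)(Y_b-Y_a)+\eps(Y_c-Y_a),\qquad
\Psi_t=\sup\bigl\{\Gamma_{a,b,c}(v): v\in V,\ (a,b,c)\text{ is $t$-admissible}\bigr\}.
\]
By \eqref{eq:drift},
\begin{equation}\label{eq:gammabound}
\Gamma_{a,b,c}\le L-\eps(c-a)/2 .
\end{equation}
The triple $(t,t,t)$ has value $0$, so $0\le\Psi_t\le L$. The set of admissible triples shrinks as $t$ grows, so $\Psi_t$ is non-increasing. We claim that
\begin{equation}\label{eq:drop}
t\ge t_0+2L/\eps\quad\text{and}\quad\Psi_t>0\qquad\Longrightarrow\qquad\Psi_t\le\Psi_{t-1}-\gamma/2 .
\end{equation}

\emph{Step 1: choice of a maximizer.}
Assume the hypotheses of \eqref{eq:drop}. Each value $\Gamma_{a,b,c}(v)$ has the form $(1-\eps)i+\eps j$ with integers $i,j\le L$. Only finitely many such numbers are positive, so the supremum $\Psi_t$ is attained. Among all maximizers $(v,a,b,c)$, choose one with $a+b$ as small as possible.

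We have $a>t_0$, since otherwise \eqref{eq:gammabound} and $c\ge t$ would give $\Psi_t\le0$. Thus $(a-1,b,c)$ is $t$-admissible. By our choice its value at $v$ is strictly smaller than $\Psi_t$, so $Y_{a-1}(v)>Y_a(v)$.

The triple $(a,c,c)$ is also $t$-admissible, so $Y_c(v)\le Y_b(v)$. It follows that $Y_b(v)-Y_a(v)\ge\Psi_t>0$, and hence $b>a$. Thus $(a,b-1,c)$ is $t$-admissible, and our choice gives $Y_{b-1}(v)<Y_b(v)$. As $Y$ is integral, we have shown
\begin{equation}\label{eq:ends}
q_{a-1}(v)\le h-1\qquad\text{and}\qquad q_{b-1}(v)\ge h+1 .
\end{equation}
Put $\Delta=q_{b-1}(v)-q_{a-1}(v)\ge2$.

\emph{Step 2: shifting the triple back.}
Let $\Gamma'=\Gamma_{a-1,b-1,c-1}$. The shifted triple is $(t-1)$-admissible, so $\Gamma'\le\Psi_{t-1}$ at every node. At $v$ we have the stronger bound
\begin{equation}\label{eq:own}
\Gamma'(v)\le\Psi_{t-1}-(1-\eps)\Delta .
\end{equation}
Indeed, if $c=a$, then $\Gamma'(v)=\Psi_t-(1-\eps)\Delta$, and $\Psi_t\le\Psi_{t-1}$. If $c>a$, then $(a,b,c-1)$ is $(t-1)$-admissible and
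\[
\Gamma'(v)=\Gamma_{a,b,c-1}(v)-(1-\eps)\bigl(q_{b-1}(v)-h\bigr)-\bigl(h-q_{a-1}(v)\bigr).
\]
The last bracket is positive by \eqref{eq:ends}, so \eqref{eq:own} holds in this case too.

\emph{Step 3: one step of the process.}
The coefficients of $Y_a,Y_b,Y_c$ in $\Gamma_{a,b,c}$ sum to zero. So when we apply \eqref{eq:rec} to each of them, the terms $f-h$ cancel:
\[
\Gamma_{a,b,c}=P\Gamma'-(1-\eps)(\rho_{b-1}-\rho_{a-1})-\eps(\rho_{c-1}-\rho_{a-1}).
\]
Evaluate this at $v$. Using Step 2, and then \eqref{eq:ret} with $\Delta\ge2$, we get
\begin{align*}
\Psi_t&\le\Psi_{t-1}-(1-\eps)\bigl[P(v,v)\Delta+\rho_{b-1}(v)-\rho_{a-1}(v)\bigr]+\eps B\\
&\le\Psi_{t-1}-(1-\eps)\gamma+\eps B\;=\;\Psi_{t-1}-\gamma/2 .
\end{align*}
This proves \eqref{eq:drop}.

Since $\Psi\le L$, the potential is zero from time $t_0+\ceil{2L/\eps}+\ceil{2L/\gamma}-1$ on. As $2L/\eps+2L/\gamma=\lambda(L)$, this time is at most $t_0+\ceil{\lambda(L)}$. Finally, if $\Psi_t=0$, then $q_t-h=\Gamma_{t,t+1,t+1}\le0$.
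\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $h=\ceil{\max P^{t_0}f+1/2}$. Then $P^if\le h-1/2$ for all $i\ge t_0$. By Lemma~\ref{lem:avg}, condition \eqref{eq:drift} holds with $L=4B\tmix$. Lemma~\ref{lem:max} gives $q_t\le h<\max P^{t_0}f+3/2$. The lower bound follows by reflection.
\end{proof}

For the sharper constants we use that, in \Send, all nodes share one long-term rate.

\begin{lemma}\label{lem:rate}
For every $\degs\ge1$ and every execution of \Send\ there is a real number $\chi$ such that
\[
\bigl|U_t(v)-U_{t'}(v)-\chi(t-t')\bigr|\le6\,\tmix\qquad\text{for all }v\in V\text{ and }t\ge t'\ge\tau .
\]
\end{lemma}

\begin{proof}
The map $U\mapsto\floor{PU+f}$ is monotone and commutes with adding an integer constant. So if integers $m,M$ satisfy $m\le U_{t'+k}-U_{t'}\le M$, the same bounds hold with $t'$ replaced by any later time. With $k=1$ this shows that the rates are bounded. Fix a node $v_0$ and let $\chi=\limsup_tU_t(v_0)/t$. Summing the bounds over consecutive blocks of length $k$ shows that $k\chi$ lies between the minimum and the maximum of $U_{t'+k}-U_{t'}$, for all $t'$ and $k$.

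For $t'\ge\tau$ we have $\disc(P^{t'}f)\le1$. Lemma~\ref{lem:avg} with $B=1$ and \eqref{eq:sum} now give $\disc(U_{t'+k}-U_{t'})\le2\tmix+4\tmix$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:send}]
By Observation~\ref{obs:send} we may take $B=1$. Part (ii) is then Theorem~\ref{thm:general}, combined with $\dega q_t\le x_t<\dega(q_t+1)$.

For (i), let $L=6\tmix$, $h_+=\ceil{\chi+1/2}$ and $h_-=\floor{\chi-1/2}$. Note that $h_+-h_-\le2$. By Lemma~\ref{lem:rate}, we can apply Lemma~\ref{lem:max} with $t_0=\tau$ to the pair $(U,h_+)$ and to the pair $(-U,-h_-)$. Thus
\[
h_-\le q_t\le h_+\qquad\text{for all }t\ge t_1:=\tau+\ceil{\lambda(L)}.
\]
Fix a node $v$ and a step $t\ge t_1$. If $q_t(v)=h_+$, the load of $v$ does not increase. If $q_t(v)\le h_+-1$, then counting its remainder, its self-loops and its incoming edges gives
\[
x_{t+1}(v)\le(\dega-1)+\degs(h_+-1)+dh_+=\dega h_++d-1 .
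\]
The second case occurs in one of any $2L+1$ consecutive steps, by Lemma~\ref{lem:rate} and $h_+\ge\chi+1/2$. Hence $x_t(v)\le\dega h_++d-1$ for all $t\ge t_1+2L+1$.

In the same way, the load does not decrease when $q_t(v)=h_-$, and otherwise $x_{t+1}(v)\ge\degs(h_-+1)+dh_-=\dega h_-+\degs$. This lower bound also holds from time $t_1+2L+1$ on. From then on the discrepancy is at most $2\dega+d-1-\degs=\dega+2d-1$. It remains to note that $t_1+2L+1\le\tau+(6+6/\gamma)L+2=\tau+\Lambda$, and that $\gamma>1/3$ when $\dega\ge3d$.
\end{proof}

\section{Results for Balancers with Few Self-Loops}\label{sec:few}

With fewer than $d$ self-loops, \Send\ need not be retaining. It is not a good balancer either, even after a shift of the loads. Among $\dega$ consecutive loads with the same rate, the number of tokens it keeps varies by $\dega-1>2\degs$, which the first rule for good balancers forbids. On undirected graphs, the symmetry of $P$ still forces it to balance.

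\begin{theorem}\label{thm:few}
Let $1\le\degs\le d$. On every connected $d$-regular graph and from every initial load, \Send\ has discrepancy at most $14\,d^2/\degs$ from time $\tau+O(d\,\tmix\log n)$ on.
\end{theorem}

For $\degs=\Omega(d)$ this is discrepancy $O(d)$ in time $O(T+d\log^2n/\mu)$. Loads can now oscillate with period two, so the proof bounds the sum of two consecutive rates. We use the notation of Observation~\ref{obs:send} and put $B=1-1/\dega$.

\begin{lemma}\label{lem:two}
Let $P$ be symmetric, and let $U$ be a $B$-rounded diffusion with $B=1-1/\dega$. Let $j\in\Z$ and $L\ge1$ be such that
\begin{equation}\label{eq:drift2}
U_{t+2m}-U_t\le(j-1)m+L\qquad\text{for all }t\ge t_0,\ m\ge0 .
\end{equation}
Then $q_t+q_{t+1}\le j$ for all $t>t_0+\dega L\ln\bigl((\dega L)^2n\bigr)$.
\end{lemma}

\begin{proof}
For $t\ge t_0$ put $z_t=q_t+q_{t+1}-j$ and $r_t=B-\rho_t\in[0,B]^V$. Then \eqref{eq:rec} and \eqref{eq:drift2} give
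\begin{equation}\label{eq:z}
Pz_t=z_{t+1}+r_t-r_{t+2},\qquad\qquad\sum_{i<m}(z_{t+2i}+1)\le L .
\end{equation}
By the second relation, each sequence $z_t(v),z_{t+2}(v),z_{t+4}(v),\dots$ has a negative term. Let $\sigma_t(v)=1$ if its first nonzero term is positive, and $\sigma_t(v)=0$ otherwise. With the standard inner product, define the nonnegative numbers
\[
A_t=\ip{z_t}{\sigma_t},\qquad C_t=\ip{\sigma_t}{P\sigma_{t+1}},\qquad R_t=\ip{r_t}{\sigma_{t+1}},\qquad E_t=\ip{\sigma_t}{\sigma_t-\sigma_{t+2}} .
\]
A \emph{run} at $v$ is a maximal set of times $i,i+2,\dots,i+2m$ on which $\sigma(v)=1$. All runs are finite, and $E_t$ is the number of runs that end at time $t$.

For every node $v$ and every $y\in[0,1]$,
\[
z_t(v)\bigl(\sigma_t(v)-y\bigr)\ge\bigl(\sigma_t(v)-\sigma_{t+2}(v)\bigr)\bigl(\sigma_t(v)-y\bigr).
\]
Indeed, if $z_t(v)=0$ then $\sigma_t(v)=\sigma_{t+2}(v)$; if $z_t(v)\ge1$ then $\sigma_t(v)-y\ge0$; and if $z_t(v)\le-1$ then $\sigma_t(v)-y\le0$. Take $y=(P\sigma_{t+1})(v)$ and sum over $v$. By the symmetry of $P$,
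\[
A_t-\ip{Pz_t}{\sigma_{t+1}}\ge E_t-C_t+C_{t+1}.
\]
By \eqref{eq:z} and $\ip{r_{t+2}}{\sigma_{t+1}-\sigma_{t+3}}\le BE_{t+1}$,
\[
\ip{Pz_t}{\sigma_{t+1}}\ge A_{t+1}+R_t-R_{t+2}-BE_{t+1}.
\]
Adding the last two inequalities, we see that $\Phi_t=A_t+C_t-R_t-R_{t+1}-BE_t$ satisfies
\begin{equation}\label{eq:phi}
\Phi_t-\Phi_{t+1}\ge(1-B)E_t=E_t/\dega .
\end{equation}
Since $\Phi_t\ge-3n$, there are only finitely many runs. Hence $\sigma_t=0$ and $\Phi_t=0$ for all large $t$. Let $N_t=\sum_{i\ge t}E_i$. Summing \eqref{eq:phi} from $t$ on yields
\begin{equation}\label{eq:N}
N_t\le\dega\Phi_t\le\dega(A_t+C_t)\le\dega\ip{z_t+1}{\sigma_t}.
\end{equation}

The pairs $(v,i)$ with $i\ge t$ and $\sigma_i(v)=1$ lie in exactly $N_t$ runs. By \eqref{eq:z}, the sum of $z_i(v)+1$ over the pairs in any one of these runs is at most $L$. Summing \eqref{eq:N} once more, we obtain for $S_t=\sum_{i\ge t}N_i$ that
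\[
S_t\le\dega L\,N_t=\dega L\,(S_t-S_{t+1}).
\]
So $S_{t+1}\le\bigl(1-1/(\dega L)\bigr)S_t$. Also $S_{t_0}\le(\dega L)^2n$, by \eqref{eq:N} and $z_{t_0}+1\le L$. The integer $S_t$ is therefore zero at the stated times. Then $\sigma_t=0$, which implies $z_t\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Take $\chi$ from Lemma~\ref{lem:rate}. Let $j_+=\ceil{2\chi+1}$ and $j_-=\floor{2\chi-1}$, so that $j_+-j_-\le3$. Apply Lemma~\ref{lem:two}, with $t_0=\tau$ and $L=6\tmix$, to $(U,j_+)$ and to $(-U,-j_-)$. From time $\tau+O(d\,\tmix\log n)$ on we have $j_-\le q_t+q_{t+1}\le j_+$.

By \eqref{eq:rec}, $q_{t+1}=Pq_t+\rho_t-\rho_{t+1}$. So $y=q_t-(j_++j_-)/4$ satisfies $\|(I+P)y\|_\infty\le5/2$. At a node where $|y|$ is largest, $|(I+P)y|\ge(1+\alpha)\|y\|_\infty-(1-\alpha)\|y\|_\infty=2\alpha\|y\|_\infty$. Therefore $\disc(q_t)\le5/(2\alpha)$, and
\[
\disc(x_t)\le\dega\Bigl(1+\frac5{2\alpha}\Bigr)\le\frac{7(\dega)^2}{2\degs}\le\frac{14\,d^2}{\degs}.\qedhere
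\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The order of the discrepancy in Theorem~\ref{thm:send} cannot be improved by changing the rule. For every deterministic stateless algorithm there are a $d$-regular graph and an initial load on which the discrepancy remains $\Omega(d)$ forever~\cite[Theorem 4.2]{BKKMU}. The discrepancy in Theorem~\ref{thm:few} is tight for \Send\ by the following form of an example from~\cite{ELB16}.

\begin{observation}\label{obs:bip}
Let $G$ be bipartite and $k=\ceil{d/\degs}$. Put $k\dega$ tokens on each node of one side and $k\degs$ tokens on each node of the other. Since $k\degs<\dega$, each step of \Send\ exchanges the two loads. The discrepancy is always $kd\ge d^2/\degs$.
\end{observation}

We next show that the assumption $\dega\ge2d$ in Section~\ref{sec:ret} marks a real change of behavior. The proofs are in Appendix~\ref{app:lower}. The proof of Theorem~\ref{thm:send} does not use symmetry, so it holds on every connected directed multigraph with all in-degrees and out-degrees equal to $d$. There $\dega P(v,w)$ is the number of edges from $w$ to $v$, for $w\ne v$. With one self-loop fewer, a wave of arbitrary height can travel forever.

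\begin{theorem}\label{thm:directed}
Let $1\le\degs<d$ and $H\ge1$. There are a connected directed multigraph on $4H$ nodes, with all in-degrees and out-degrees equal to $d$, and an initial load for which \Send\ has discrepancy greater than $H\dega$ at all times.
\end{theorem}

On undirected graphs a high wave must eventually decay, by Theorem~\ref{thm:few}. It can nevertheless outlive any number of mixing times.

\begin{theorem}\label{thm:funnel}
Let $\alpha\in(0,1/2)$ be rational, and let $H,k\ge1$ be integers. There are a connected simple undirected regular graph, a number of self-loops with $\degs/\dega=\alpha$, and an initial load, such that
\[
\tmix\le\frac{480H^2}{1-2\alpha},\qquad\disc(x_0)\le2H^2\dega,
\]
and \Send\ has discrepancy greater than $H\dega$ at all times $t<k$.
\end{theorem}

In this example $\tau\le\tmix\ceil{\log_2(2H^2)}$. So both $\tau$ and $\tmix$ are bounded independently of $k$, while the degree grows with $k$. Hence for $\alpha<1/2$ no function of $\alpha$, $\tau$ and $\tmix$ bounds the time to reach discrepancy $O(d)$. For $\alpha>1/2$, Theorem~\ref{thm:send} gives the bound $\tau+O(\tmix/(2\alpha-1))$.

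\section{Conclusion}

Rounding down, with enough load held back, balances as well as any deterministic stateless rule can and as fast as continuous diffusion, both up to constant factors. Three questions remain open. First, is the factor $d$ in our time bound needed at the threshold $\dega=2d$? Second, does the spectral bound $O(T)$ hold for fixed $\alpha<1/2$? Theorem~\ref{thm:funnel} does not exclude this, because its graphs have $\log n=\Omega(k)$. Third, our maximum principle says nothing about good $s$-balancers with $s\le2d$ in general, and their exact balancing time is unknown to us.

\appendix

\section{Omitted Proofs from Section~\ref{sec:ret}}\label{app:ret}

\subsection{Proof of Theorem~\ref{thm:good}}

\begin{proof}
Let $F_t(v,w)$ be the number of tokens sent from $v$ to its neighbor $w$ before step $t$, and let $U_t(v)=\min_wF_t(v,w)$. By the third rule, $b_t(v,w)=F_t(v,w)-U_t(v)$ is $0$ or $1$. Put $b^{\mathrm{out}}_t(v)=\sum_wb_t(v,w)$ and $b^{\mathrm{in}}_t(v)=\sum_wb_t(w,v)$. Both lie in $[0,d]$, and conservation of tokens reads
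\[
x_t=x_0+\dega(P-I)U_t+b_t^{\mathrm{in}}-b_t^{\mathrm{out}} .
\]
The rate $q_t(v)$ lies between the smallest and the largest amount that $v$ sends to a neighbor in step $t$. So $|q_t-x_t/\dega|<1$ by the first rule. With $f=x_0/\dega+3/2$, equation \eqref{eq:rec} holds with
\[
\rho_t=\frac{x_t-b_t^{\mathrm{in}}+b_t^{\mathrm{out}}}{\dega}-q_t+\frac32 .
\]
As $\dega\ge2d$, we have $0\le\rho_t\le3$, so $U$ is a $3$-rounded diffusion.

Let $k_t(v)$ be the number of tokens that $v$ places on its self-loops in step $t$. Then $x_t=k_t+dq_t+b_{t+1}^{\mathrm{out}}-b_t^{\mathrm{out}}$, and hence
\begin{equation}\label{eq:kept}
\dega(\alpha q_t+\rho_t)=k_t+b_{t+1}^{\mathrm{out}}-b_t^{\mathrm{in}}+\tfrac32\dega .
\end{equation}
Suppose that $q_t(v)\ge q_{t'}(v)+2$, and let $h=q_{t'}(v)+1$. In step $t'$ some proper edge of $v$ gets at most $h-1$ tokens. Every self-loop then gets at most $h$, so $k_{t'}(v)\le h\degs$.

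In step $t$ some proper edge gets at least $h+1$ tokens. We claim that $k_t(v)\ge h\degs+s$. This is clear if $\floor{x_t(v)/\dega}\ge h+1$. Otherwise $\floor{x_t(v)/\dega}=h$, and one of the $x_t(v)\bmod\dega$ extra tokens is on a proper edge. So fewer than $x_t(v)\bmod\dega$ self-loops get an extra token. By the second rule at least $s$ of them do, which proves the claim.

By \eqref{eq:kept}, $U$ is $\gamma$-retaining with $\gamma=(s-2d)/\dega$. Theorem~\ref{thm:general} with $t_0=\tau$ and $B=3$ gives $\disc(q_t)<7$ from time $\tau+O(\tmix/\gamma)$ on. Then $\disc(q_t)\le6$, and so $\disc(x_t)<8\dega$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:other}}

\begin{proof}
Let $U_t=\sum_{i<t}\floor{y_i}$. Then $y_t=y_0+(P-I)U_t$, so \eqref{eq:rec} holds with $f=y_0$, $\rho_t=y_t-\floor{y_t}$ and $B=1$. The expression in \eqref{eq:ret} is at least $2P(v,v)-1\ge\gamma$. Since $\gamma\le1$, we have $\lambda(4\tmix)\le40\tmix/\gamma$. The bound follows from Theorem~\ref{thm:general} and $q_t\le y_t<q_t+1$.

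For a network with capacities, let $P(v,v)=1-d_v/D_v\ge2/3$. For $w\ne v$, let $P(v,w)$ be the number of edges from $w$ to $v$, divided by $D_v$. This matrix is stochastic because each in-degree equals the out-degree. The normalized loads follow the stated iteration, and without the floors they follow $y\mapsto Py$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}

Both constructions use the same wave. Let $w:\Z\to\Z$ have period $4H$ and take the values $0,1,\dots,H,\dots,0,\dots,-H,\dots,-1$ at $0,1,\dots,4H-1$, changing by $1$ at each step. Define $W$ by $W(0)=0$ and $W(i+1)-W(i)=w(i)$. Then $W$ has period $4H$, we have $0\le W\le H^2$, and
\begin{equation}\label{eq:wave}
\alpha W(i)+(1-2\alpha)W(i+1)+\alpha W(i+2)=W(i+1)+\alpha\bigl(w(i+1)-w(i)\bigr)=W(i+1)\pm\alpha .
\end{equation}

We also need a way to produce executions. Suppose that vectors $Y_t\in\{0,\dots,H^2\}^V$ satisfy $Y_{t+1}=\floor{PY_t+c}$, where $c\ge0$ and $\dega c\in\Z$. Put
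\begin{equation}\label{eq:exec}
x_t=\dega(PY_t+c-Y_t+H^2).
\end{equation}
These vectors are nonnegative and integral, and $\floor{x_t/\dega}=Y_{t+1}-Y_t+H^2$. It follows that they satisfy \eqref{eq:send}. If $Y_{t+1}-Y_t$ takes both values $H$ and $-H$, then $\disc(x_t)>(2H-1)\dega\ge H\dega$.

\subsection{Proof of Theorem~\ref{thm:directed}}

\begin{proof}
Let $V=\Z/4H\Z$. Node $i$ has $d-\degs$ incoming edges from $i+1$ and $\degs$ incoming edges from $i+2$. Row $i$ of $P$ then has the entries $\alpha,1-2\alpha,\alpha$ in columns $i,i+1,i+2$. Put $Y_t(i)=W(t+i)$. By \eqref{eq:wave}, the entries of $PY_t+\alpha-Y_{t+1}$ are $0$ or $2\alpha<1$. So $Y_{t+1}=\floor{PY_t+\alpha}$. Since $Y_{t+1}(i)-Y_t(i)=w(t+i)$, the execution \eqref{eq:exec} has the required discrepancy.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:funnel}}

\begin{proof}
We imitate the directed edges by layers of rapidly growing size. A much larger reservoir, weakly joined to all layers, keeps the mixing time small.

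\emph{The layers.}
Let
\[
M=\floor*{\frac{4H^2}{1-2\alpha}}+1\ge5,\qquad\beta=\frac2M,\qquad p=1-2\alpha-\beta,\qquad m=4H+2k .
\]
Then $\beta H^2<1/2-\alpha$ and $p>0$. We define a stochastic matrix $Q$ on $\{1,\dots,m\}\cup\{*\}$. For $1\le i\le m$, put
\[
Q(i,i-2)=\frac{\alpha}{M^2},\quad Q(i,i-1)=\frac pM,\quad Q(i,i)=\alpha,\quad Q(i,i+1)=p,\quad Q(i,i+2)=\alpha,
\]
omitting the entries whose column is outside $\{1,\dots,m\}$. The rest of the row goes to $Q(i,*)$, so that $Q(i,*)\ge\beta-1/M=1/M$.

Let $\nu_i=M^i$ and $\nu_*=M\sum_{i=1}^m\nu_i$, and put $Q(*,i)=\nu_iQ(i,*)/\nu_*$. These entries sum to at most $1/M$. Hence the remaining entry is $Q(*,*)=\alpha+\theta$ with $\theta\ge1/4$. By construction, $\nu_iQ(i,j)=\nu_jQ(j,i)$ for all states $i,j$.

\emph{The graph.}
Let $\dega$ be a large even integer such that all numbers $\dega Q(i,j)$ are even integers. Replace each state $i$ by a class of $\dega\nu_i$ nodes. Join distinct classes $i,j$ by a simple biregular bipartite graph with degrees $\dega Q(i,j)$ and $\dega Q(j,i)$. It exists because the two edge counts agree and neither degree exceeds the size of the opposite class.

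Inside class $*$, which has $N=\dega\nu_*$ nodes, place a simple $\theta\dega$-regular graph. Let $A$ be its random walk matrix, and let $\eta$ be the norm of $A$ on vectors of sum zero. We can arrange that $\eta\to0$ as $\dega\to\infty$. To see this, take the circulant graph on $\Z/N\Z$ generated by a uniformly random set of $\theta\dega/2$ pairs $\pm g$ with $0<g<N/2$. Each nontrivial eigenvalue is a sample mean of numbers $\cos(2\pi gj/N)$ whose population mean is $O(1/N)$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, it deviates from that mean by $\delta$ or more with probability at most $2\exp(-\theta\dega\delta^2/4)$. A union bound over $j$ proves the assertion.

Fix $\dega$ and this graph so that $\eta\sqrt{\nu_*/\theta}\le1/2$. The whole graph is simple and regular of degree $d=(1-\alpha)\dega$. On vectors that are constant on classes, its matrix $P$ acts as $Q$.

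\emph{The mixing time.}
From any node, with probability at least $\theta^2/M\ge1/(16M)$, the random walk is in class $*$ after one step and then crosses two edges inside this class. For every node $u$ of the class,
\[
\|A^2(u,\cdot)-1/N\|_1\le\sqrt N\,\eta\,\|A(u,\cdot)\|_2=\eta\sqrt{\nu_*/\theta}\le1/2 .
\]
So on this event the position of the walk is within total variation distance $1/4$ of the uniform distribution on the class. Two such distributions have overlap at least $1/2$. It follows that $\kappa(3)\le1-1/(32M)$. In particular the graph is connected, and $\tmix\le96M\le480H^2/(1-2\alpha)$.

\emph{The execution.}
Let $Y_0(i)=W(i)$ for $1\le i\le m$, let $Y_0(*)=0$, and let $Y_{t+1}=\floor{QY_t+1/2}$. All values stay in $\{0,\dots,H^2\}$. Since $H^2/M<1/2$, we have $Y_t(*)=0$ for all $t$.

We claim that $Y_t(i)=W(t+i)$ whenever $1\le i\le m-2t$. Suppose this holds at time $t$, and let $i\le m-2t-2$. Row $i$ of $Q$ arises from the weights $\alpha,1-2\alpha,\alpha$ on $i,i+1,i+2$ by moving mass $\beta$ to other columns. By \eqref{eq:wave},
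\[
\bigl|(QY_t)(i)-W(t+i+1)\bigr|\le\alpha+\beta H^2<1/2,
\]
which proves the claim at time $t+1$.

For $t<k$ and $1\le i\le4H$ we thus have $Y_{t+1}(i)-Y_t(i)=w(t+i)$. These values include $H$ and $-H$. Extend $Y_t$ to the nodes by making it constant on classes, and take the execution \eqref{eq:exec} with $c=1/2$. Its discrepancy exceeds $H\dega$ for all $t<k$, and $\disc(x_0)\le2H^2\dega$.
\end{proof}

\end{document}
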